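\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathcal A}
\newcommand{\Hh}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The exact range and the rate of shrinking target horospherical equidistribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for an expanding horosphere in $\SL(d,\Z)\backslash\SL(d,\R)$ to equidistribute on regular targets that enter the cusp in an arbitrary direction. This sharpens, extends and in part corrects results of Tseng. We also prove an error term that is uniform in both the target and the base point of the horosphere. Its exponent is $d-1-\varepsilon$ for $d\neq3$ and $27/14-\varepsilon$ for $d=3$. For $d\ge4$ it is sharp, up to $\varepsilon$, on smoothed cusp neighborhoods. A qualitative form of the criterion holds for all diagonal flows and all irreducible lattices in semisimple groups.
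\end{abstract}
\maketitle

\section{Introduction}

Let $d\ge2$, $G:=\SL(d,\R)$, $\Gamma:=\SL(d,\Z)$ and $X:=\Gamma\backslash G$, with invariant probability measure $\mu$. Tseng \cite{Ts23}, following his work on horocycles \cite{Ts22}, studied how an expanding horosphere distributes inside targets that recede into the cusp along one fixed ray. His results are qualitative, and they keep the target a power away from a critical depth. We let the target recede in any direction, determine exactly when equidistribution holds, and find its rate.

\subsection{Shrinking target equidistribution and notation}
Vectors are rows. Put
\[
\Phi^t:=\diag(e^{-t},\dots,e^{-t},e^{(d-1)t}),\quad
n_-(x):=\begin{pmatrix}I_{d-1}&{}^tx\\0&1\end{pmatrix},\quad
n_+(x):=\begin{pmatrix}I_{d-1}&0\\x&1\end{pmatrix}.
\]
The translated horosphere through $z\in X$ at time $t$ is $z_t(x):=zn_-(x)\Phi^t$, $x\in\R^{d-1}$. A point $y=\Gamma g$ determines the lattice $\Lambda_y:=\Z^dg$, with successive minima $\lambda_i(y)$. The involution $g^*:={}^tg^{-1}$ acts on $X$ and sends a lattice to its dual. Set
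\[
\alpha(y):=\max\{1,\lambda_1(y)^{-1}\},\qquad \alpha^*(y):=\alpha(y^*).
\]
Fix $z\in X$, times $t_j\to\infty$, and Borel sets $\U_j\subset X$ of positive measure. We say that \emph{shrinking target horospherical equidistribution (STHE)} holds if
\[
\frac1{\mu(\U_j)}\int_\A\one_{\U_j}(z_{t_j}(x))\,dx\longrightarrow|\A|
\]
for every bounded $\A\subset\R^{d-1}$ with null boundary.

\subsection{The shrinking targets}
Let $P$ be the connected group of block lower triangular matrices in $G$ with blocks of sizes $d-1$ and $1$. It is transverse to the horosphere. Let $\mathfrak p$ be its Lie algebra and $P_\eta:=\{e^Z:Z\in\mathfrak p,\ |Z|<\eta\}$. Write
\[
\U^+:=\U P_\eta,\qquad \U^-:=\{y:yP_\eta\subset\U\},\qquad\partial_\eta\U:=\U^+\setminus\U^-.
\]
We call $(\U_j)$ \emph{regular} if it satisfies two conditions.
\begin{itemize}
\item[(R1)] $\lim_{\eta\to0}\limsup_j\mu(\partial_\eta\U_j)/\mu(\U_j)=0$.
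\item[(R2)] The left Haar measure of $\{p\in P_1:yp\in\U_j\}$ is bounded below, uniformly in $j$ and $y\in\U_j$.
\end{itemize}

We also consider Tseng's targets. Let $H\subset G$ be the stabilizer of $(0,\dots,0,1)$ and $\Gamma_H:=\Gamma\cap H$. Give $\mathcal Y:=(\Gamma_H\backslash H)\times\R\times\R^{d-1}$ the measure $dm=d\mu_H(M)\,e^{-d(d-1)s}ds\,d\xi$, where $\mu_H$ is the invariant probability measure. Let $W\subset\mathcal Y$ be a Borel set of positive measure and null boundary, on which $s$ is bounded below and $\xi$ is bounded. For $T=e^{dr}\ge1$ put
\[
\U_T:=\{\Gamma M\Phi^{-s-r}n_+(\xi):(M,s,\xi)\in W\}.
\]
The thickened Grenier boxes and sections of \cite[Theorems 1.1, 1.3, 1.5]{Ts23} have this form when the sets used to build them have null boundary. If the parametrization is injective, then $T^{d-1}\mu(\U_T)$ is constant, which gives the normalization used there.

\subsection{Statement of main results}
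Our first result says that STHE depends only on the shortest vectors of the lattices in the target.

\begin{theo}\label{thm:sets}
For a regular sequence $(\U_j)$, STHE holds if and only if
\begin{equation}\label{eq:crit}
\mu\big(\U_j\cap\{\alpha>\varepsilon e^{t_j}\}\big)=o(\mu(\U_j))\qquad\text{for every }\varepsilon>0.
\end{equation}
\end{theo}

\begin{theo}\label{thm:Tseng}
Let $z\in X$, $t_j\to\infty$ and $T_j\ge1$.
\begin{itemize}
\item[(a)] STHE holds for $\U_{T_j}$ if and only if $T_j=o(e^{dt_j/(d-1)})$.
\item[(b)] STHE holds for the dual targets $\U_{T_j}^*$ if and only if $T_j=o(e^{dt_j})$.
\end{itemize}
\end{theo}

\begin{rema}
The theorems of \cite{Ts23} are stated for $\U_T$ and $T\le e^{dt\eta}$, with any $\eta<1$. For $d\ge3$ and $\eta>1/(d-1)$ they cannot hold as printed. Indeed $\alpha\gg T^{(d-1)/d}$ on $\U_T$, while $\alpha(z_t(x))\ll e^t$ for bounded $x$, so the horosphere misses the target. The proofs there pass to the transposed inverse and therefore concern $\U_T^*$. Sufficiency in (b) is close to what Tseng's renormalization yields, and we use his time change $t\mapsto t-r$ for it. Mere measurability of $W$ is not enough: for $z=\Gamma$ and $d\ge3$, the horosphere meets only points whose coordinate $\xi$ lies on a rational line.
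\end{rema}

Both theorems follow from a local estimate in which the base point may also go to infinity. For $\phi\in C_c(G)$ let $\phi_y(w):=\sum_{g:\,yg=w}\phi(g)$, a bump placed at $y$. Normalize $dg$ so that $\mu(\phi_y)=\int\phi$. Define
\[
I_t(z,\psi;y,\phi):=\int_{\R^{d-1}}\psi(x)\phi_y(z_t(x))\,dx,\qquad
Q=Q(z,y,t):=\frac{e^t}{\alpha^*(z)\alpha(y)}.
\]
Write $\|\cdot\|_\ell$ for $C^\ell$ norms. Put $\kappa_d:=d-1$ for $d\ne3$, and $\kappa_3:=27/14$.

\begin{theo}\label{thm:local}
For each $0<\kappa<\kappa_d$ there is an $\ell$ such that, for all $z,y\in X$ and $t\ge0$ with $Q\ge c>0$, and all compactly supported $C^\ell$ functions $\psi,\phi$,
\begin{equation}\label{eq:local}
\Big|I_t(z,\psi;y,\phi)-\int\psi\int\phi\Big|\ll\|\psi\|_\ell\|\phi\|_\ell\,Q^{-\kappa}.
\end{equation}
The constant depends only on $d,\kappa,c$ and compact sets containing the supports.

Conversely, if $t_j\to\infty$ and $Q(z_j,y_j,t_j)$ is bounded, then there are nonzero smooth $\psi,\phi\ge0$ with $I_{t_j}(z_j,\psi;y_j,\phi)=0$ along a subsequence.
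\end{theo}

For smooth $f$ on $X$, let $\mathcal Df:=\sum|Df|$, summed over monomials $D$ of degree at most $\ell$ in a basis of the Lie algebra.

\begin{theo}\label{thm:smooth}
For each $0<\kappa<\kappa_d$ there is an $\ell$ such that, for $z$ and $\operatorname{supp}\psi$ in fixed compact sets, $t\ge0$ and $\mathcal Df\in L^1(X)$,
\begin{equation}\label{eq:smooth}
\Big|\int\psi(x)f(z_t(x))\,dx-\mu(f)\int\psi\Big|\ll\|\psi\|_\ell\int_X\min\{1,e^{-t}\alpha\}^\kappa\,\mathcal Df\,d\mu.
\end{equation}
Suppose that $d\ge3$, and let $\varphi\in C_c^\infty(\R^d\setminus0)$ be nonzero, nonnegative and radial. For $T\ge1$ put
\[
f_T(y):=\sum_{v\in\Lambda_{y^*}\ \mathrm{primitive}}\varphi(T^{(d-1)/d}v),\qquad Y:=(e^{dt}/T)^{(d-1)/d}.
\]
For $f=f_T$, the right side of \eqref{eq:smooth} is $O(\mu(f_T)Y^{-\kappa/(d-1)})$. For $z=\Gamma$ and suitable $\psi$, the left side is asymptotic to a positive multiple of $\mu(f_T)Y^{-1}$ as $Y\to\infty$.
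\end{theo}

\begin{rema}
The best earlier rate known to us is that of Edwards \cite{Ed}. With Oh's bound \cite{Oh} it is $e^{-dt/2}$, up to powers of $t$, times an $L^2$ Sobolev norm of $f$ and a height of $z$. Thus \eqref{eq:smooth} improves the exponent for all $d\ge3$, even for fixed compactly supported $f$. For moving bumps, the $L^2$ bound essentially reaches the right threshold when $\Lambda_y$ has one short vector and the other minima are comparable. With $d-1$ equally short vectors it requires $\alpha(y)=o(e^{t/(d-1)})$. Dependence on the base point alone is studied by Str\"ombergsson \cite{St} for $d=2$, and by McAdam \cite{Mc} and Katz \cite{Ka} in higher rank.

Two questions about the rate remain. We would get $\kappa_3=2$ if the Kim--Sarnak exponent $5/14$ could be lowered to $1/3$. Also, for $d\geq4$ we prove sharpness on the cusp neighborhoods $f_T$, but we do not claim that $d-1$ is optimal for an individual bump in \eqref{eq:local}.
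\end{rema}

Our last result is qualitative, but applies to other flows and spaces.

\begin{theo}\label{thm:general}
Let $G$ be any connected semisimple Lie group with finite center and no compact factors, and $\Gamma$ an irreducible lattice. Let $a_t=\exp(tA)$ with $\operatorname{ad}A\ne0$ diagonalizable over $\R$, and $U:=\{u:a_tua_{-t}\to e\text{ as }t\to\infty\}$. Fix compact sets $\Omega\subset X$ and $B\subset G$ with nonempty interior, and put
\[
\tau(y):=\inf\{r\ge0:\Omega a_r\cap yB\ne\emptyset\}.
\]
For $z,y_j\in X$ and $t_j\to\infty$, we have
\[
\int_U\psi(u)\phi_{y_j}(zua_{t_j})\,du\longrightarrow\int\psi\int\phi\qquad\text{for all }\psi\in C_c(U),\ \phi\in C_c(G)
\]
if and only if $t_j-\tau(y_j)\to\infty$.

For $\SL(d,\Z)\backslash\SL(d,\R)$ and $a_t=\diag(e^{-w_it})$ with $w_1\ge\dots\ge w_d$, this condition is
\[
e^{(w_1+\dots+w_k)t_j}\lambda_1(y_j)\cdots\lambda_k(y_j)\to\infty\qquad(1\le k<d).
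\]
\end{theo}

\subsection{Outline of paper}
Reaching a deep target is a rare event, but after time reversal it becomes a typical descent from the cusp. Section \ref{sec:geom} gives two geometric estimates, and Section \ref{sec:mix} proves mixing on compact sets with exponent $\kappa_d$. Section \ref{sec:descent} removes the compactness of the base point, reverses time, and repeats the argument for the target. Sections \ref{sec:sets} and \ref{sec:smooth} deduce the results on sets and smooth functions. Section \ref{sec:general} treats general groups.

Combining nondivergence with thickening is an idea of Kleinbock and Margulis \cite{KM12}. Our induction is modelled on the height function inequalities of \cite{EMM}. The classification of the spectrum was used in a related counting problem by Blomer and Lutsko \cite{BL}.

\section{The geometry of the horosphere in the cusp}\label{sec:geom}

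Let $B_R\subset\R^{d-1}$ be the closed ball of radius $R$ about $0$. Fix a smooth $\chi\ge0$ supported in $B_1$ with $\int\chi=1$. Conjugation gives
\begin{equation}\label{eq:conj}
z_t(x+e^{-dr}u)=z_r(x)n_-(u)\Phi^{t-r}.
\end{equation}
The lattice of $z_t(x)$ and its dual consist, respectively, of the vectors
\begin{equation}\label{eq:vec}
\big(e^{-t}p,\ e^{(d-1)t}(p\cdot x+q)\big),\ (p,q)\in\Lambda_z;\qquad
\big(e^t(p-qx),\ e^{-(d-1)t}q\big),\ (p,q)\in\Lambda_{z^*}.
\end{equation}
We use the following standard facts about a lattice of rank $n$ and covolume $D$; see \cite{Ca}. The product of its minima is $\asymp D$, it has a basis with $|b_i|\asymp\lambda_i$, and it has $\ll\prod_i\max\{1,r/\lambda_i\}$ points of norm at most $r$. Also $\lambda_d(z)\asymp\alpha^*(z)$, and $\alpha(yg)\asymp\alpha(y)$ for bounded $g$.

\begin{lemm}\label{lem:bases}
Let $\Lambda$ have rank $n$ and covolume $D$, and let $\lambda_n\le R_1\le\dots\le R_n$. The number of ordered bases of $\Lambda$ with $|v_i|\le R_i$ is $\ll_n(R_1\cdots R_n/D)^{n-1}$.
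\end{lemm}

\begin{proof}
We induct on $n$, the case $n=1$ being trivial. Fix $v_1$ and project along it. The projected lattice has covolume $D/|v_1|$ and last minimum at most $\lambda_n$. So there are $\ll(|v_1|R_2\cdots R_n/D)^{n-2}$ choices for the projections of $v_2,\dots,v_n$. Each $v_i$ has at most $3R_i/|v_1|$ lifts. The count is therefore
\[
\ll(R_2\cdots R_n)^{n-1}D^{2-n}\sum_{v\text{ primitive},\ |v|\le R_1}|v|^{-1}.
\]
At most two terms have $|v|<\lambda_2$, and $\lambda_1^{-1}\ll R_1^{n-1}/D$. For $\lambda_2\le r\le2R_1$ there are $\ll r^2R_1^{n-2}/D$ points of norm at most $r$. Dyadic summation bounds the sum by $O(R_1^{n-1}/D)$.
\end{proof}

\begin{lemm}\label{lem:upper}
If $t\ge0$ and $Q\ge c$, then $|I_t(z,\psi;y,\phi)|\ll\|\psi\|_\infty\|\phi\|_\infty$ for bounded Borel functions supported in fixed compact sets.
\end{lemm}

\begin{proof}
We have
\[
I_t=\sum_{h\in G:\ \Lambda_yh=\Lambda_z}\int\psi(x)\phi(hn_-(x)\Phi^t)\,dx.
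\]
If $x$ and $x'$ contribute for the same $h$, then $n_-(e^{dt}(x'-x))$ is bounded. So each integral is over a set of measure $O(e^{-d(d-1)t})$. A contributing $h$ equals $g\Phi^{-t}n_-(-x)$ with $g$ and $x$ bounded, whence $\|h\|\ll e^t$. It carries a fixed basis of $\Lambda_y$ with $|b_i|\asymp\lambda_i(y)$ to a basis of $\Lambda_z$ with $|v_i|\le R_i:=Ce^t\lambda_i(y)$. Since $Q\ge c$, a large enough $C$ gives $R_1\ge\lambda_d(z)$. By Lemma \ref{lem:bases} there are $O(e^{d(d-1)t})$ such $h$.
\end{proof}

\begin{lemm}\label{lem:nondiv}
Let $z\in X$ and $e^\sigma=\alpha^*(z)$. For $M\ge2$,
\[
|\{x\in B_4:\alpha^*(z_\sigma(x))\ge M\}|\ll M^{-(d-1)}\log M.
\]
\end{lemm}

\begin{proof}
The lattice $\Lambda:=e^\sigma\Lambda_{z^*}$ has $\lambda_1\ge1$ and covolume $D=e^{d\sigma}$. By \eqref{eq:vec}, for each $x$ in the set there is a nonzero $v=(p,q)\in\Lambda$ with $|p-qx|\le1/M$ and $|q|\le D/M$. Then $1\le|v|\asymp|q|\ll D/M$. Suppose $r\le|v|<2r$, with $r$ a power of $2$. The vector $v$ confines $x$ to a ball of radius $O(1/(Mr))$.

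There are $O(r^d/D)$ such vectors with $|v|\ge\lambda_d(\Lambda)$. Summed over $r\ll D/M$, they contribute $O(M^{-d})$.

The other vectors lie in one hyperplane $w^\perp$, with $|w|=1$. There are $O(r^{d-1})$ of them at scale $r$, so they contribute $O(M^{-(d-1)})$. They also force $|(x,1)\cdot w|\ll1/(Mr)$, which confines $x$ to a set of measure $O(1/(Mr))$. Finally, $\sum_r\min\{M^{-(d-1)},1/(Mr)\}\ll M^{-(d-1)}\log M$.
\end{proof}

\section{Mixing on compact sets}\label{sec:mix}

For $\phi',\phi\in C_c(G)$ put
\[
C_t(z,\phi';y,\phi):=\int_G\phi'(g)\phi_y(zg\Phi^t)\,dg=\int_X\phi'_z(w)\phi_y(w\Phi^t)\,d\mu(w).
\]

\begin{prop}\label{prop:mix}
There is an $\ell$ such that, for $\kappa<\kappa_d$, $t\ge0$, and $z,y$ and the supports in fixed compact sets,
\[
\Big|C_t(z,\phi';y,\phi)-\int\phi'\int\phi\Big|\ll\|\phi'\|_\ell\|\phi\|_\ell\,e^{-\kappa t}.
\]
\end{prop}

Let $K:=\operatorname{SO}(d)$, and let $\Xi_\nu$ be the spherical function with real parameter $\nu=(\nu_1,\dots,\nu_d)$, $\sum\nu_i=0$. We use four known results.

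(S1) \cite{La,MW} Identify $X$ with $\GL_d(\mathbb Q)\R_{>0}\backslash\GL_d(\mathbb A)/\GL_d(\widehat\Z)$. Then $L^2(X)$ is an orthogonal sum indexed by data $\{(\tau_i,n_i,k_i)\}$. Here $\sum n_ik_i=d$, and $\tau_i$ is a unitary cuspidal representation of $\GL_{n_i}(\mathbb A)$ unramified at every prime. Each summand is spanned by wave packets of the associated Eisenstein series. It is a direct integral of unitary subquotients of representations induced from unitary twists of the $\tau_{i,\infty}|\det|^m$, with $m=\frac{k_i-1}2,\frac{k_i-3}2,\dots,\frac{1-k_i}2$. The single block $(n,k)=(1,d)$ gives the constants.

(S2) Each $\tau_{i,\infty}$ is a subquotient of a representation induced from a tempered one twisted by real exponents. These exponents are symmetric about $0$ and have absolute value at most $\theta_{n_i}$. We may take $\theta_1=0$, $\theta_n=1/2$ in general \cite{JS}, and $\theta_3=5/14$ (\cite{KS}, \cite[Theorem 1]{BB}). We may take $\theta_2=0$, since cusp forms for $\SL(2,\Z)$ have Laplace eigenvalue above $1/4$ \cite{Iw}.

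(S3) \cite[Chapter VII]{Kn} The $K$-finite coefficients of a representation induced from a tempered one twisted by $\nu$ are $O(\Xi_\nu)$. Moreover, if $\beta=\max|\nu_i|$, then
\[
\Xi_\nu(\Phi^t)\le e^{d\beta t}\,\Xi_0(\Phi^t)\ll(1+t)^{O(1)}e^{-d(\frac{d-1}2-\beta)t}.
\]

(S4) \cite[Theorem B]{Co} Suppose that $-\nu$ is a permutation of $\nu$, and that every $K$-finite coefficient of a unitary representation $\pi$ is $O(\Xi_\nu)$. Then, for all vectors $v,v'$,
\[
\Big(\int_K\int_K|\langle\pi(kgk')v,v'\rangle|^2\,dk\,dk'\Big)^{1/2}\le\|v\|\,\|v'\|\,\Xi_\nu(g).
\]

\begin{proof}[Proof of Proposition \ref{prop:mix}]
Assume $\|\phi\|_\ell,\|\phi'\|_\ell\le1$. Write $L^2(X)=\mathbb C\oplus\Hh_1\oplus\Hh_2$. Here $\Hh_1$ is the summand with blocks $(n,k)=(1,d-1),(1,1)$ if $d\ge3$, and $\Hh_1=0$ if $d=2$. The constants give the main term.

\emph{The space $\Hh_2$.} By (S1) and (S2), each constituent has a symmetric parameter $\nu$ with $\beta\le\max_i(\frac{k_i-1}2+\theta_{n_i})$. This gives $\beta=0$ for $d=2$ and $\beta\le5/14$ for $d=3$. For $d\ge4$ it gives $\beta\le(d-3)/2$, because $k_i\le d-2$ when $n_i\le2$ and $k_i\le d-3$ when $n_i\ge3$. Thus $d(\frac{d-1}2-\beta)$ is at least $1$, $27/14$ and $d$ in the three cases.

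Apply (S3) and (S4) to each constituent. By the Minkowski and Cauchy--Schwarz inequalities, the bound in (S4) passes to $\Hh_2$, with $\sup_\nu\Xi_\nu$ on the right. Sobolev's inequality on $K\times K$, applied with $K$-derivatives of the two vectors, makes it pointwise. So $\Hh_2$ contributes $O(e^{-\kappa t})$.

\emph{The space $\Hh_1$.} Let $d\ge3$. For even $\varphi\in C_c^\infty(\R^d\setminus0)$ put $\Theta_\varphi(y):=\sum\varphi(v)$, summed over primitive $v\in\Lambda_y$. The Eisenstein series of $\Hh_1$ are the analogous sums for even homogeneous functions of degree $-s$, continued to $\Re s=d/2$. For $K$-finite $\varphi$, apply Mellin inversion and move the contour to that line. Only the pole at $s=d$ is crossed. Hence the functions $\Theta_\varphi-\mu(\Theta_\varphi)$ span a dense subspace of $\Hh_1$. The formulas of Siegel and Rogers \cite{Ro} state that
\[
\mu(\Theta_\varphi)=\frac1{\zeta(d)}\int\varphi,\qquad\|\Theta_\varphi-\mu(\Theta_\varphi)\|_2^2=\frac2{\zeta(d)}\|\varphi\|_2^2.
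\]
So $\Hh_1$ is $G$-isomorphic to $L^2_{\rm even}(\R^d)$.

Let $k(w,v)\,dv$ be the image of $\phi(g)\,dg$ under $g\mapsto wg$. The kernel $k$ is $C^\ell$, jointly homogeneous of degree $-d$, and supported where $|w|\asymp|v|$. It satisfies $\int k(w,v)\,dw=\int\phi$. Pairing $\phi_y$ with $\Theta_\varphi-\mu(\Theta_\varphi)$ shows that its component in $\Hh_1$ corresponds to a constant multiple of
\[
F(v)=\sum_{w\in\Lambda_y\text{ primitive}}k(w,v)-\frac{\int\phi}{\zeta(d)}
=\sum_{n\ge1}\mathsf m(n)\Big(\sum_{w\in n\Lambda_y\setminus0}k(w,v)-n^{-d}\int\phi\Big),
\]
where $\mathsf m$ is the M\"obius function. For $n\le|v|$ the bracket is $O(|v|^{-d})$ by Poisson summation, provided $\ell>d$. For $n>|v|$ it is $O(n^{-d})$ by the support of $k$. Hence $F(v)\ll(1+|v|)^{1-d}$, and likewise for $\phi'_z$. Writing $v=(p,q)$ and integrating first in $q$, we find that $\Hh_1$ contributes
\begin{align*}
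&\ll\int_{\R^d}(1+|v|)^{1-d}(1+|v\Phi^t|)^{1-d}\,dv\\
&\ll e^{-(d-1)t}\int_{\R^{d-1}}(1+|p|)^{1-d}(1+e^{-t}|p|)^{2-d}\,dp\ll(1+t)e^{-(d-1)t}.\qedhere
\end{align*}
\end{proof}

\section{Descent from the cusp: proof of Theorem \ref{thm:local}}\label{sec:descent}

Let $a,b\in\{\mathrm c,\mathrm u\}$, for ``compact'' and ``unrestricted''. Statement $\mathbf I(a,b)$ is the first assertion of Theorem \ref{thm:local}, with one relaxation. The implied constant, but not $\ell$, may depend on a compact set containing $z$ if $a=\mathrm c$, and on one containing $y$ if $b=\mathrm c$. Statement $\mathbf C(a,b)$ is the same assertion for $C_t$.

\begin{lemm}\label{lem:equiv}
We have $\mathbf I(a,b)\Leftrightarrow\mathbf C(a,b)\Leftrightarrow\mathbf C(b,a)$.
\end{lemm}

\begin{proof}
Put $\psi_g(u):=\phi'(gn_-(u))\chi(u)$. Then
\[
C_t(z,\phi';y,\phi)=\int_GI_t(zg,\psi_g;y,\phi)\,dg,
\]
with $g$ confined to a compact set. So $\mathbf I$ implies $\mathbf C$.

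Conversely, assume $\mathbf C$ with exponent $\kappa'\in(\kappa,\kappa_d)$ and norms of order $\ell$. By Lemma \ref{lem:upper} we may suppose $Q\ge1$. Choose $\rho\in C_c^\infty(\mathfrak p)$ with small support and integral $1$, whose moments of orders $1,\dots,N-1$ vanish. Let $\rho_\eta$ be its rescaling to scale $\eta\le1$, again with integral $1$. Let $\phi'\,dg$ be the image of $\psi(x)\rho_\eta(Z)\,dx\,dZ$ under $(x,Z)\mapsto n_-(x)e^Z$. Then $\int\phi'=\int\psi$ and $\|\phi'\|_\ell\ll\eta^{-\ell-d^2}\|\psi\|_\ell$. Also
\[
C_t(z,\phi';y,\phi)=I_t(z,\psi;y,\widetilde\phi),\qquad
\widetilde\phi(g):=\int\rho_\eta(Z)\phi\big(g\exp(\Phi^{-t}Z\Phi^t)\big)\,dZ.
\]
The map $Z\mapsto\Phi^{-t}Z\Phi^t$ does not expand $\mathfrak p$, so Taylor's formula gives $\|\widetilde\phi-\phi\|_\infty\ll\eta^N\|\phi\|_N$. By Lemma \ref{lem:upper}, the error in $\mathbf I$ is $O(\eta^{-\ell-d^2}Q^{-\kappa'}+\eta^N)$ times norms of order $\max\{\ell,N\}$. Take $\eta=Q^{-(\kappa'-\kappa)/(\ell+d^2)}$ and $N$ large.

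Finally, put $\phi^*(g):=\phi(g^*)$. The substitution $w\mapsto(w\Phi^t)^*$ gives
\[
C_t(z,\phi';y,\phi)=C_t(y^*,\phi^*;z^*,\phi'^*),
\]
and $Q(y^*,z^*,t)=Q(z,y,t)$.
\end{proof}

\begin{lemm}\label{lem:descent}
Statement $\mathbf I(\mathrm c,b)$ implies $\mathbf I(\mathrm u,b)$.
\end{lemm}

\begin{proof}
Fix $\kappa<\kappa'<d-1$ with $\kappa<\kappa_d$, and take $\ell$ from $\mathbf I(\mathrm c,b)$. Fix $y$ and $\phi$ with $\|\phi\|_\ell\le1$, and put $f:=\phi_y-\int\phi$. By a partition of unity and bounded translations of $z$, it suffices to bound
\[
\Delta(z,t):=\sup\Big\{\Big|\int\psi(x)f(z_t(x))\,dx\Big|:\operatorname{supp}\psi\subset B_1,\ \|\psi\|_\ell\le1\Big\}.
\]
Lemma \ref{lem:upper} handles $Q\le1$. For any $Q_0\ge1$, it also shows that
\[
S:=\sup\{Q^\kappa\Delta(z,t):1\le Q(z,y,t)\le Q_0\}
\]
is finite. We bound $S$ independently of $Q_0$.

Take $(z,t)$ in this range and an admissible $\psi$. Put $\sigma:=\log\alpha^*(z)\in[0,t]$ and $h(x):=\alpha^*(z_\sigma(x))$. By \eqref{eq:conj},
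\[
\int\psi(x)f(z_t(x))\,dx=\int_{B_2}J(x)\,dx,\qquad
J(x):=\int\psi(x+e^{-d\sigma}u)\chi(u)f(z_\sigma(x)n_-(u)\Phi^{t-\sigma})\,du.
\]
Thus $|J(x)|\ll\Delta(z_\sigma(x),t-\sigma)$, and $Q(z_\sigma(x),y,t-\sigma)=Q/h(x)$. Lemma \ref{lem:nondiv} gives
\begin{equation}\label{eq:tail}
|\{x\in B_4:h(x)\ge M\}|\ll M^{-\kappa'}\qquad(M>0).
\end{equation}
We split $B_2$ into three parts, using a large constant $M_0$.

\emph{Part 1: $h\le\min\{M_0,Q\}$.} By Mahler's criterion, $z_\sigma(x)$ lies in a compact set. By $\mathbf I(\mathrm c,b)$, this part contributes $O_{M_0}(Q^{-\kappa})$.

\emph{Part 2: $M_0<h\le Q$.} By the definition of $S$ and \eqref{eq:tail}, this part contributes
\[
\ll SQ^{-\kappa}\int_{B_2\cap\{h>M_0\}}h^\kappa\,dx\ll SQ^{-\kappa}M_0^{\kappa-\kappa'}.
\]

\emph{Part 3: $h>Q$.} Since $h(x+e^{-d\sigma}u)\asymp h(x)$ for $|u|\le1$, this part contributes at most $\int_E|f(z_t(x))|\,dx$. Here $E:=\{x\in B_3:h(x)\ge c_0Q\}$, with $c_0=c_0(d)>0$.

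For $0\le r\le\sigma$ put $q_r(x):=Q(z_r(x),y,t-r)$. This is continuous in $r$. It is also nonincreasing, because flowing for time $r'$ stretches dual vectors by at most $e^{r'}$. For $x\in E$ we have $q_0(x)\gg1$ and $q_\sigma(x)\le1/c_0$. Let $r=r(x)$ be least with $q_r(x)\le1/c_0$. Then $q_r(x)\asymp1$.

Let $D_x$ be the ball of radius $e^{-dr}$ about $x$. By \eqref{eq:conj}, on $D_x$ we have $Q/h=q_\sigma\le q_r\ll1$. By \eqref{eq:conj} and Lemma \ref{lem:upper}, applied at $z_r(x)$ with time $t-r$,
\[
\int_{5D_x}|f(z_t(x'))|\,dx'\ll|D_x|.
\]
Vitali's lemma gives disjoint balls $D_x$ whose fivefold dilates cover $E$. These balls lie in $\{x'\in B_4:h(x')\gg Q\}$. So this part is $O(Q^{-\kappa})$ by \eqref{eq:tail}.

Altogether $S\le C(M_0)+C'M_0^{\kappa-\kappa'}S$, with $C'$ independent of $M_0$. Choosing $M_0$ large gives $S\le2C(M_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
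Proposition \ref{prop:mix} is $\mathbf C(\mathrm c,\mathrm c)$. The two lemmas now give
\[
\mathbf C(\mathrm c,\mathrm c)\Rightarrow\mathbf I(\mathrm c,\mathrm c)\Rightarrow\mathbf I(\mathrm u,\mathrm c)\Rightarrow\mathbf I(\mathrm c,\mathrm u)\Rightarrow\mathbf I(\mathrm u,\mathrm u),
\]
which is \eqref{eq:local}.

For the converse, let $v_j\in\Lambda_{y_j}$ and $w_j\in\Lambda_{z_j^*}$ be shortest nonzero vectors. The positive numbers $Q_j':=e^{t_j}|v_j||w_j|$ are bounded, say by $C$. Pass to a subsequence on which $v_j/|v_j|\to v$ and $w_j/|w_j|\to w$. If $y_jg=z_jn_-(x)\Phi^{t_j}$, then $v_jg\Phi^{-t_j}n_-(-x)$ lies in $\Lambda_{z_j}$, so its inner product with $w_j$ is an integer. Uniformly on compact sets, this inner product is $Q_j'(F(g,x)+o(1))$, where
\[
F(g,x):=\big(vg\diag(1,\dots,1,0)\,n_-(-x)\big)\cdot w.
\]
As $vg$ ranges over all nonzero vectors, $F$ takes every real value. Choose $\phi,\psi$ so that $1/(4C)<F<1/(2C)$ on the product of their supports. For large $j$ the integer would lie in $(0,1)$. Hence $I_{t_j}=0$.
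\end{proof}

We record two facts for later use. First, suppose that $z$ is bounded. Then $\alpha(z_t(x))\ll e^t$ on $\operatorname{supp}\psi$, so $I_t=0$ when $Q$ is small. Hence, for \emph{all} $y\in X$ and $t\ge0$,
\begin{equation}\label{eq:ally}
I_t(z,\psi;y,\phi)=\int\psi\int\phi+O\big(\|\psi\|_\ell\|\phi\|_\ell\min\{1,e^{-t}\alpha(y)\}^\kappa\big).
\end{equation}
Second, with $\check\phi(g):=\phi(g^{-1})$, unfolding gives
\begin{equation}\label{eq:unfold}
\int\psi(x)\int_G\phi(g)f(z_t(x)g)\,dg\,dx=\int_Xf(y)\,I_t(z,\psi;y,\check\phi)\,d\mu(y).
\end{equation}

\section{Shrinking targets: proofs of Theorems \ref{thm:sets} and \ref{thm:Tseng}}\label{sec:sets}

\begin{prop}\label{prop:sets}
Assume {\rm(R1)}. If STHE holds, then so does \eqref{eq:crit}. Conversely, STHE holds if, for some $\eta_0>0$,
\begin{equation}\label{eq:crit+}
\mu\big(\U_jP_{\eta_0}\cap\{\alpha>\varepsilon e^{t_j}\}\big)=o(\mu(\U_j))\qquad\text{for every }\varepsilon>0.
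\end{equation}
\end{prop}

\begin{proof}
Given $\A$, choose $\psi^\pm\in C_c^\infty$ with values in $[0,1]$ and integrals close to $|\A|$. We require that $\psi^-$ be supported in the interior of $\A$, and that $\psi^+=1$ near $\overline\A$. For small $\eta$, let $\phi\,dg$ be the law of $n_-(u)e^Z$, where $u$ has density $\chi$ and $Z$ has a smooth probability density on $\{Z\in\mathfrak p:|Z|<\eta\}$.

For any Borel set $\U$, equation \eqref{eq:conj} gives
\[
\int_\A\one_\U(z_t(x))\,dx=\iint\chi(u)\one_\A(x+e^{-dt}u)\one_\U(z_t(x)n_-(u))\,du\,dx.
\]
For large $t$ the first indicator lies between $\psi^-(x)$ and $\psi^+(x)$. The second lies between $\one_{\U^-}$ and $\one_{\U^+}$ evaluated at $z_t(x)n_-(u)e^Z$. (The sets $\U^+$ and $X\setminus\U^-$ are analytic, hence measurable.) By \eqref{eq:unfold} and \eqref{eq:ally},
\begin{equation}\label{eq:sandwich}
\mu(\U^-)\int\psi^--CR\le\int_\A\one_\U(z_t(x))\,dx\le\mu(\U^+)\int\psi^++CR,
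\end{equation}
where $R:=\int_{\U^+}\min\{1,e^{-t}\alpha\}^\kappa d\mu$ and $C=C(z,\eta,\psi^\pm)$. Under \eqref{eq:crit+} and (R1), we have $R=o(\mu(\U_j))$ for each small $\eta$. Let $j\to\infty$, then $\eta\to0$, then $\int\psi^\pm\to|\A|$. This proves STHE.

Now assume STHE, and fix $\varepsilon,\delta>0$. Choose $\psi^+$ for $B_1$ with $\int\psi^+\le(1+\delta)|B_1|$. Choose $\eta$ with $\mu(\partial_\eta\U_j)\le\delta\mu(\U_j)$ for large $j$. Then choose $\varepsilon'>0$ much smaller than $\varepsilon$, depending on these choices.

If $x\in B_1$ and $\alpha(z_t(x))>\varepsilon'e^t>1$, then \eqref{eq:vec} gives a nonzero $(p,q)\in\Lambda_z$ with $|p|<1/\varepsilon'$ and $|p\cdot x+q|<e^{-dt}/\varepsilon'$. Only finitely many vectors can occur. Remove from $B_1$ thin slabs around the corresponding hyperplanes. This leaves a set $\A$ with $|\A|\ge(1-\delta)|B_1|$, on which $\alpha(z_t(x))\le\varepsilon'e^t$ for large $t$.

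Apply STHE to $\A$, and the upper bound in \eqref{eq:sandwich} to $B_1$ and $\U_j\cap\{\alpha\le\varepsilon'e^{t_j}\}$. For large $j$ we obtain
\[
(1-2\delta)\mu(\U_j)\le(1+2\delta)\Big(\mu\big(\U_j\cap\{\alpha\le\varepsilon e^{t_j}\}\big)+\delta\mu(\U_j)\Big).
\]
As $\delta$ is arbitrary, \eqref{eq:crit} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sets}]
By (R2), for each $y\in\U_jP_1$ the set of $p\in P_1P_1$ with $yp\in\U_j$ has left Haar measure $\gg1$. Integrating over $y$ gives
\[
\mu(\U_jP_1\cap\{\alpha>M\})\ll\mu(\U_j\cap\{\alpha>M/C\})
\]
for all $M$, with $C=C(d)$. So \eqref{eq:crit} implies \eqref{eq:crit+}, and Proposition \ref{prop:sets} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Tseng}]
Write points of $\mathcal Y$ as $(w,\xi)$, with $w=\Gamma_HM\Phi^{-s}\in\Gamma_H\backslash P^*$. Put
\[
\pi_r(w,\xi):=\Gamma w\Phi^{-r}n_+(\xi),\qquad\pi_r'(w,\xi):=\pi_r(w,\xi)\Phi^r=\Gamma w\,n_+(e^{-dr}\xi).
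\]
Up to a constant, $m$ is Haar measure in the coordinates $wn_+(\xi)$. So both images of a set $E\subset\mathcal Y$ have measure $O(e^{-d(d-1)r}m(E))$.

On a compact subset of $\mathcal Y$ we have $\alpha\circ\pi_r\asymp e^{(d-1)r}$ and $\alpha^*\circ\pi_r'\asymp1$. On such a set $\pi_r$ also has bounded multiplicity, because the preimages of a lattice correspond to distinct lattice vectors of length $\asymp\lambda_1$. Hence $\mu(\U_T)\asymp e^{-d(d-1)r}$.

For $p\in P_\eta$ we have $\pi_r(w,\xi)p=\pi_r(wp',\xi')$, where $p'$ is the block diagonal part of $p$. For $p\in P_\eta^*$, factoring $n_+(e^{-dr}\xi)p$ gives $\pi_r'(w,\xi)p=\pi_r'(wp',\xi')$ with $p'\in P^*$. In both cases $(p',\xi')\to(I,\xi)$ as $\eta\to0$, uniformly for $r\ge0$ and bounded $\xi$.

Let $E_\delta$ be the set of $(w,\xi)$ for which $\{(wp',\xi'):\|p'-I\|<\delta,\ |\xi'-\xi|<\delta\}$ meets both $W$ and its complement. For small $\delta$ these sets have finite measure, and they decrease to $\partial W$. Put $\mathcal V_T:=\pi_r'(W)^*=\U_T^*\Phi^{-r}$. For $\eta$ small in terms of $\delta$ alone,
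\[
\partial_\eta\U_T\subset\pi_r(E_\delta),\qquad\partial_\eta\mathcal V_T\subset\pi_r'(E_\delta)^*.
\]
So both families satisfy (R1). Likewise, for small $\eta_0$, their $P_{\eta_0}$-thickenings are contained in the images of one fixed set of finite measure.

Approximating that set by compact sets verifies \eqref{eq:crit+} in two cases. It holds for $\U_{T_j}$ if $t_j-(d-1)r_j\to\infty$. It holds for $\mathcal V_{T_j}$, at the times $t_j-r_j$, if these tend to infinity. Since $z_t(x)\in\U_T^*$ exactly when $z_{t-r}(x)\in\mathcal V_T$, both conditions in the theorem are sufficient.

Necessity in (a) follows from Proposition \ref{prop:sets}, because $\alpha\gg e^{(d-1)r}$ on $\U_T$. For (b), suppose that $t_j-r_j$ is bounded above along a subsequence. If $z_{t_j}(x)\in\U_{T_j}^*$, then \eqref{eq:vec} gives a nonzero $(p,q)\in\Lambda_{z^*}$ with $|q|\ll1$ and $|p-qx|=o(1)$. For $x\in B_1$ this confines $x$ to a shrinking neighborhood of a finite set. So STHE fails for some ball $\A$.
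\end{proof}

\section{Smooth targets: proof of Theorem \ref{thm:smooth}}\label{sec:smooth}

Let $\mathcal L$ be a left-invariant elliptic operator of order two on $G$. For large $k$, cutting off a local fundamental solution gives compactly supported $\phi_1,\phi_2$, as smooth as \eqref{eq:ally} requires, such that
\[
f(w)=\int_G\phi_1(g)(\mathcal L^kf)(wg)\,dg+\int_G\phi_2(g)f(wg)\,dg.
\]
Put $w=z_t(x)$ and apply \eqref{eq:unfold} and \eqref{eq:ally} to both terms. Integrating the identity over $X$ shows that the main terms add up to $\mu(f)\int\psi$. This proves \eqref{eq:smooth}.

Now let $d\ge3$ and $\delta:=T^{-(d-1)/d}$, so that $Y=\delta e^{(d-1)t}$ and $\mu(f_T)=\delta^d\int\varphi/\zeta(d)$. Each derivative of $f_T$ is a sum of the same form, with $\varphi$ replaced by a function independent of $T$. Unfold such a sum over the dual vector $v$, where $|v|\asymp\delta$. The lattice $\Lambda_y\cap v^\perp$ has covolume $|v|$, and its shape $y'$ is Haar distributed in dimension $d-1$. All other vectors of $\Lambda_y$ have length at least $1/|v|$. Thus $\alpha(y)\ll\delta^{-1/(d-1)}\alpha(y')$. By Siegel's formula $\alpha(y')^\kappa$ is integrable, since $\kappa<d-1$. So the right side of \eqref{eq:smooth} is $O(\delta^dY^{-\kappa/(d-1)})$.

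Finally, take $z=\Gamma$ and $\psi$ with $\sum_{k\in\Z^{d-1}}\psi(x+k)=1$. Put $\varphi_1(u):=\int\varphi(p,u)\,dp$, and note that $\varphi_1(0)>0$. For large $Y$, vectors with $q=0$ in \eqref{eq:vec} do not contribute. For $q\ne0$ there are $|q|^{d-1}\sum_{n\mid q}\mathsf m(n)n^{1-d}$ primitive classes $p\bmod q$, and each contributes $(\delta e^{-t}/|q|)^{d-1}\varphi_1(q/Y)$. Therefore
\[
\int\psi(x)f_T(z_t(x))\,dx=\frac{\delta^d}Y\sum_{n\ge1}\frac{\mathsf m(n)}{n^{d-1}}\sum_{k\ne0}\varphi_1(nk/Y).
\]
By Poisson summation for $n\le Y$, and trivially for $n>Y$, the inner sum is
\[
\frac Yn\int\varphi-\varphi_1(0)+O(\min\{1,n/Y\}).
\]
Since $d\ge3$, dominated convergence shows that the integral equals
\[
\mu(f_T)-\frac{\delta^d}Y\Big(\frac{\varphi_1(0)}{\zeta(d-1)}+o(1)\Big).
\]
This completes the proof. \qed

\section{Other flows and lattices: proof of Theorem \ref{thm:general}}\label{sec:general}

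Let $V$ be the horospherical subgroup opposite to $U$, and $Z$ the centralizer of $A$. We use two known results. First, for $f\in C_c(X)$ and $\psi\in C_c(U)$,
\begin{equation}\label{eq:KM}
\int_U\psi(u)f(wua_t)\,du\longrightarrow\mu(f)\int\psi\qquad(t\to\infty),
\end{equation}
uniformly for $w$ in compact sets \cite[Proposition 2.2.1]{KM96}. The same holds for $V$ and $a_{-t}$. Second, for each $\varepsilon>0$ there is a compact set outside of which every one-parameter unipotent orbit segment starting in $\Omega$ spends at most a proportion $\varepsilon$ of its time \cite[Theorem 6.1]{DM}.

\emph{Necessity.} For each large $r$, \eqref{eq:KM} gives a nonempty open $\A\subset U$ with $z\A a_r\subset\Omega$. If the convergence holds, then $z\A a_{t_j}$ meets $y_jB$ for large $j$. So $\tau(y_j)\le t_j-r$.

\emph{Sufficiency.} Choose $0\le r_j\le\tau(y_j)+1$ and $b_j\in B$ with $w_j:=y_jb_ja_{-r_j}\in\Omega$. Let $g$ range over a fixed compact set. Outside a set of arbitrarily small measure, $g=b_jvp$ with $v\in V$ and $p\in ZU$ in compact sets independent of $j$. Then
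\[
y_jga_{-r_j}=w_j\,(a_{r_j}va_{-r_j})\,(a_{r_j}pa_{-r_j}),
\]
and the last factor is bounded. Apply the second result on each ray of the Lie algebra of $V$. It follows that the distributions of $y_jga_{-r_j}$ are tight.

Let $\chi_V\in C_c(V)$ have integral $1$. For $f\in C_c(X)$,
\[
\int_G\phi(g)f(y_jga_{-t_j})\,dg=\int_G\int_V\phi(ga_{-r_j}va_{r_j})\chi_V(v)\,f(y_jga_{-r_j}\,v\,a_{r_j-t_j})\,dv\,dg.
\]
The weights on $V$ are bounded and equicontinuous, with a common compact support. By tightness and \eqref{eq:KM}, the integral tends to $\mu(f)\int\phi$. Taking $f=\phi'_z$ gives
\begin{equation}\label{eq:genC}
\int_G\phi'(g)\phi_{y_j}(zga_{t_j})\,dg\longrightarrow\int\phi'\int\phi\qquad(\phi,\phi'\in C_c(G)).
\end{equation}

Let $\psi,\phi\ge0$, and let $\mathcal O$ be a small neighborhood of $e$ in $ZV$. Choose $\phi^\pm\in C_c(G)$, with integrals close to $\int\phi$, such that $\phi^-(gp)\le\phi(g)\le\phi^+(gp)$ for all $p\in a_{-t}\mathcal Oa_t$ and $t\ge0$. Let $\phi'\,dg$ be the image under multiplication of $\psi\,du$ and a continuous compactly supported probability density on $\mathcal O$. The horospherical integral lies between the integrals in \eqref{eq:genC} for $\phi^-$ and $\phi^+$. This proves sufficiency.

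\emph{The space of lattices.} Put $\omega_k:=w_1+\dots+w_k$, which is positive for $k<d$. Let $\delta_k(y)\asymp\lambda_1(y)\cdots\lambda_k(y)$ be the least covolume of a rank $k$ sublattice of $\Lambda_y$. Let $\tau'(y)$ be the least $r\ge0$ with $e^{\omega_kr}\delta_k(y)\ge1$ for all $k<d$. Since $a_r$ contracts $k$-dimensional volume by a factor of at most $e^{\omega_kr}$, we have $\tau\ge\tau'-O(1)$. The convergence does not involve $\Omega$ or $B$, so it remains to find one choice of them for which $\tau\le\tau'$.

Using products of elementary matrices, choose a polynomial map $h$ from a closed Euclidean ball to $G$ whose image $B$ has interior. By irreducibility of $\bigwedge^k\R^d$, the expression $\sup_x|\langle\mathbf vh(x),e_1\wedge\dots\wedge e_k\rangle|$ is a norm in $\mathbf v$. Hence, for $r=\tau'(y)$, every nonzero sublattice $\Lambda'\subset\Lambda_y$ satisfies
\[
\sup_x\operatorname{covol}(\Lambda'h(x)a_{-r})\gg1.
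\]
Under this hypothesis, \cite[Theorem 5.2]{KM98} bounds the measure of $\{x:\lambda_1(yh(x)a_{-r})<\varepsilon\}$ by a constant times a positive power of $\varepsilon$, uniformly in $y$. So $yBa_{-r}$ meets $\Omega:=\{\lambda_1\ge\varepsilon_0\}$ for a fixed small $\varepsilon_0$. Thus $\tau\le\tau'$. \qed

\begin{thebibliography}{KM98}
\bibitem[BB]{BB} V. Blomer and F. Brumley, \emph{On the Ramanujan conjecture over number fields}, Ann. of Math. 174 (2011).
\bibitem[BL]{BL} V. Blomer and C. Lutsko, \emph{Hyperbolic lattice point counting in unbounded rank}, arXiv:2309.00522.
\bibitem[Ca]{Ca} J. W. S. Cassels, \emph{An introduction to the geometry of numbers}, Springer, 1959.
\bibitem[Co]{Co} M. Cowling, \emph{Decay estimates for matrix coefficients of unitary representations of semisimple Lie groups}, J. Funct. Anal. 285 (2023); arXiv:2203.13989.
\bibitem[DM]{DM} S. G. Dani and G. A. Margulis, \emph{Limit distributions of orbits of unipotent flows and values of quadratic forms}, Adv. Soviet Math. 16 (1993).
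\bibitem[Ed]{Ed} S. Edwards, \emph{On the rate of equidistribution of expanding translates of horospheres in $\Gamma\backslash G$}, arXiv:1701.04977.
\bibitem[EMM]{EMM} A. Eskin, G. Margulis and S. Mozes, \emph{Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture}, Ann. of Math. 147 (1998).
\bibitem[Iw]{Iw} H. Iwaniec, \emph{Spectral methods of automorphic forms}, 2nd ed., AMS, 2002.
\bibitem[JS]{JS} H. Jacquet and J. Shalika, \emph{On Euler products and the classification of automorphic representations I}, Amer. J. Math. 103 (1981).
\bibitem[Ka]{Ka} A. Katz, \emph{Margulis' inequality for translates of horospherical orbits and applications to equidistribution}, arXiv:2310.00169.
\bibitem[KS]{KS} H. Kim and P. Sarnak, Appendix 2 to H. Kim, \emph{Functoriality for the exterior square of $\GL_4$ and the symmetric fourth of $\GL_2$}, J. Amer. Math. Soc. 16 (2003).
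\bibitem[KM96]{KM96} D. Kleinbock and G. Margulis, \emph{Bounded orbits of nonquasiunipotent flows on homogeneous spaces}, Amer. Math. Soc. Transl. 171 (1996).
\bibitem[KM98]{KM98} D. Kleinbock and G. Margulis, \emph{Flows on homogeneous spaces and Diophantine approximation on manifolds}, Ann. of Math. 148 (1998).
\bibitem[KM12]{KM12} D. Kleinbock and G. Margulis, \emph{On effective equidistribution of expanding translates of certain orbits in the space of lattices}, in Number theory, analysis and geometry, Springer, 2012.
\bibitem[Kn]{Kn} A. Knapp, \emph{Representation theory of semisimple groups}, Princeton, 1986.
\bibitem[La]{La} R. Langlands, \emph{On the functional equations satisfied by Eisenstein series}, Lecture Notes in Math. 544, 1976.
\bibitem[Mc]{Mc} T. McAdam, \emph{Almost-primes in horospherical flows on the space of lattices}, arXiv:1802.08764.
\bibitem[MW]{MW} C. M\oe glin and J.-L. Waldspurger, \emph{Le spectre r\'esiduel de $\GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. 22 (1989).
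\bibitem[Oh]{Oh} H. Oh, \emph{Uniform pointwise bounds for matrix coefficients of unitary representations and applications to Kazhdan constants}, Duke Math. J. 113 (2002).
\bibitem[Ro]{Ro} C. A. Rogers, \emph{Mean values over the space of lattices}, Acta Math. 94 (1955).
\bibitem[St]{St} A. Str\"ombergsson, \emph{On the deviation of ergodic averages for horocycle flows}, J. Mod. Dyn. 7 (2013).
\bibitem[Ts22]{Ts22} J. Tseng, \emph{Shrinking target equidistribution of horocycles in cusps}, Math. Z. (2022); arXiv:2106.00836.
\bibitem[Ts23]{Ts23} J. Tseng, \emph{Shrinking target horospherical equidistribution via translated Farey sequences}, Adv. Math. 432 (2023), 109255.
\end{thebibliography}
\end{document}
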